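\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\HSP}{HSP}

\begin{document}

\title{Finite Moufang Loops are Finitely Based}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the identities of every finite Moufang loop follow from finitely many of them. This extends the theorem of Oates and Powell on finite groups, which is known to fail for arbitrary finite loops. The proof is carried out in groups with triality, and uses Liebeck's classification of the finite simple Moufang loops.

We further show that the variety generated by a finite Moufang loop has only finitely many subvarieties, and that membership in it is decidable in polynomial time.
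\end{abstract}

\maketitle

\section{Introduction}

An algebra is \emph{finitely based} if all of its identities are consequences of a finite set of them. Deciding which finite algebras have this property is one of the oldest problems of universal algebra. Lyndon~\cite{Lyn54} found the first finite algebra without a finite basis, and McKenzie~\cite{McK96} proved that the property is undecidable in general. For the classical structures, however, the answer tends to be positive. Every finite group is finitely based by the theorem of Oates and Powell~\cite{OP64}, and the same holds for finite associative rings~\cite{Kru73,Lvo73} and finite Lie rings~\cite{BO75}.

These theorems do not survive if associativity is dropped without replacement. Polin~\cite{Pol76} constructed a finite nonassociative ring with no finite basis, and Vaughan-Lee~\cite{VL79} a finite loop with no finite basis. Among loops, the closest relatives of groups are the \emph{Moufang loops}, which are defined by the identity
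\[ (x\circ y)\circ(z\circ x)=(x\circ(y\circ z))\circ x. \]
Examples are the unit loops of octonion algebras. Several basic theorems on finite groups have been extended to this class, such as Lagrange's theorem~\cite{GZ05,GH05} and a version of Sylow's theorem~\cite{GZ09}. To the best of our knowledge, the corresponding question for the Oates--Powell theorem has remained open:

\begin{ques}\label{ques:main}
Is every finite Moufang loop finitely based?
\end{ques}

Apart from groups, a positive answer is known in some special cases. Evans~\cite{Eva74} settled the commutative case. Finite nilpotent loops that are direct products of loops of prime power order are finitely based by work of Vaughan-Lee~\cite{VL83} (see also~\cite[Chapter~14]{FM87}). By~\cite{Gla68,GW68} this covers the nilpotent Moufang loops. Moreover, McKenzie's theorem~\cite{McK87} applies to every finite loop that generates a residually small variety. In this paper we answer Question~\ref{ques:main} in general:

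\begin{thm}\label{thm:main1}
Every finite Moufang loop is finitely based.
\end{thm}

We work with the correspondence of Glauberman~\cite{Gla68} and Doro~\cite{Dor78}, which encodes a Moufang loop by a conjugacy class $D$ of involutions in a group $\Gamma=G\rtimes S_3$. Theorem~\ref{thm:main1} does not follow by just applying the Oates--Powell theorem to $\Gamma$, for two reasons.

Firstly, a loop identity in $n$ variables only speaks about subgroups generated by roughly $n$ elements of $D$, whereas an element of $\Gamma$ can be an arbitrarily long product of such elements. We therefore show that local finiteness and the size of chief factors can already be controlled on a normal generating set.

Secondly, loop identities correspond to group identities in which the elements of $S_3$ occur as constants. By an example of Bryant~\cite{Bry82}, the Oates--Powell theorem fails for groups with even one constant. Its proof needs supplements to certain normal subgroups, and we have to find such supplements containing $S_3$. The critical primes for this are $2$ and $3$, and they are treated in Proposition~\ref{prop:complement}.

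With these tools we can follow the proof of the Oates--Powell theorem by Kov\'acs and Newman~\cite{KN66} (see also~\cite[Chapter~5]{Neu67}). This leads to a bound on the number of generators of critical loops in Theorem~\ref{thm:main}, from which Theorem~\ref{thm:main1} follows. We remark that the proof depends on the classification of finite simple groups, through Liebeck's theorem~\cite{Lie87}. It is used only in Lemma~\ref{lem:semisimple}.

The paper is organized as follows. Section~\ref{sect:background} collects the background on identities and on groups with triality. Section~\ref{sect:local} contains the results on normal generating sets. In Section~\ref{sect:main} we construct the supplements and prove Theorem~\ref{thm:main1}. Section~\ref{sect:cons} derives the consequences for subvarieties and for the membership problem.

\section{Background from loop theory and group theory}\label{sect:background}

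\subsection{Identities and critical loops}

We regard Moufang loops as algebras $(L,\circ,{}^{-1},1)$. In this signature they are axiomatized by identities in three variables, and they satisfy $(x\circ y)^{-1}=y^{-1}\circ x^{-1}$; see~\cite{Bru58}. The two divisions are term operations, so the choice of signature does not affect Theorem~\ref{thm:main1}.

We write $\HSP(L_0)$ for the variety generated by $L_0$. We use the following facts about a finite algebra $L_0$ of finite signature, due to Birkhoff~\cite{Bir35}. The variety $\HSP(L_0)$ is locally finite, and its finite members are quotients of subalgebras of finite powers of $L_0$. For every $n$, the identities of $L_0$ in at most $n$ variables follow from finitely many of them. An $n$-generated algebra that satisfies these identities lies in $\HSP(L_0)$.

A finite loop is \emph{critical} if it does not lie in the variety generated by its proper subloops and proper quotients.

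In groups we write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. Longer commutators are left-normed, and all actions are on the right. For an integer $K\geq1$ let $\V_K$ be the variety generated by all groups of order at most $K$. It is generated by a single finite group, and hence locally finite.

\begin{lem}\label{lem:VK}
Let $K\geq 2$ and let $\Delta\in\V_K$ be finite. Let $N(\Delta)$ be the smallest normal subgroup with $\Delta/N(\Delta)\in\V_{K-1}$, and let $T(\Delta)$ be the derived subgroup of $N(\Delta)$.
\begin{enumerate}
\item Every chief factor of $\Delta$ has order at most $K$, and its centralizer has index at most $K$.
\item If $\Delta$ is nilpotent, then its class is at most $\log_2K$.
\item For every $1\neq y\in T(\Delta)$ there is a normal subgroup of $\Delta$ of index at most $K$ that does not contain $y$.
\end{enumerate}
\end{lem}

\begin{proof}
These facts are standard, cf.~\cite[Chapter~5]{Neu67}. The group $\Delta$ is a quotient of a subdirect product $E\leq E_1\times\dots\times E_r$ with $|E_i|\leq K$. Every chief factor of $E$ is $E$-isomorphic to a chief factor of some $E_i$, which gives (1). Every Sylow subgroup of $E$ embeds into a product of $p$-groups of order at most $K$, which gives (2).

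For (3), note that $N(E_i)$ lies in every nontrivial normal subgroup of $E_i$. So it is trivial or minimal normal. The group $N(E)$ is a subdirect product of the $N(E_i)$, and after omitting redundant coordinates it is the full direct product of the remaining ones. Thus $N(E)$ is a direct product of minimal normal subgroups of $E$ whose centralizers have index at most $K$. The same then holds for its image $N(\Delta)$ in $\Delta$. Now $T(\Delta)$ is the product of the nonabelian factors, and $y$ fails to centralize one of them.
\end{proof}

Since $N(\Delta)$ is a verbal subgroup, $\Delta_0\leq\Delta$ implies $N(\Delta_0)\leq N(\Delta)$ and $T(\Delta_0)\leq T(\Delta)$.

\subsection{Groups with triality}

Throughout the paper let
\[S=\langle\sigma,\rho\mid\sigma^2=\rho^3=(\sigma\rho)^2=1\rangle\cong S_3.\]

\begin{defi}
A \emph{group with triality} is a group $G$ with an action of $S$ by automorphisms, such that $m\,m^\rho m^{\rho^2}=1$ holds for all $m$ in the set
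\[\M(G)=\{g^{-1}g^\sigma: g\in G\}.\]
To $G$ we associate the group $\Gamma=G\rtimes S$ and the conjugacy class $D=\sigma^\Gamma$.
\end{defi}

\begin{thm}[Doro~\cite{Dor78}, in the form of~\cite{GZ06}]\label{thm:doro}
For every group with triality $G$, the set $\M(G)$ is a Moufang loop under $m\circ x=m^{-\rho}\,x\,m^{-\rho^2}$. Every Moufang loop is isomorphic to one of this form.
\end{thm}

It is immediate from the formulas that $\M$ sends $S$-invariant subgroups to subloops, $S$-equivariant surjections to surjections, and direct products to direct products.

By $G^\flat$ we denote the smallest $S$-invariant subgroup of $G$ containing $\M(G)$. We call $G$ \emph{connected} if $G=G^\flat$, and \emph{reduced} if it is connected and $C_G(D)=1$. Quotients of connected groups are connected. If $G$ is connected, then $D$ generates $\Gamma$. In this case $|\Gamma:\Gamma'|=2$, and $C_G(D)$ is the centre of $\Gamma$.

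The next lemma collects well-known facts. We include the short proofs.

\begin{lem}\label{lem:triality}
Let $G$ be a group with triality, $M=\M(G)$ and $m\in M$.
\begin{enumerate}
\item We have $m^\sigma=m^{-1}\in M$, and the elements $m^s$ $(s\in S)$ commute with each other. The powers of $m$ in $G$ and in the loop $M$ agree.
\item The group $G$ acts transitively on $M$ by $x*g=g^{-1}xg^\sigma$. The map $x\mapsto x\sigma$ identifies this with the conjugation action on $\sigma^G$. Moreover
\[x*m^\rho=m\circ x\quad\text{and}\quad x*m^{\rho^2}=x\circ m.\]
\item The subgroup $G^\flat$ is normal in $G$, and $S$ acts trivially on $G/G^\flat$. We have $\M(G^\flat)=M$ and $G=C_G(\sigma)G^\flat$.
\item For $Z=C_G(D)$, the natural map $M\to\M(G/Z)$ is an isomorphism. If $G$ is connected, then $G/Z$ is reduced.
\item If $d,e\in D$ lie in different cosets of $G$, then $\langle d,e\rangle\cong S_3$. The element $\sum_{s\in\langle d,e\rangle}\operatorname{sgn}(s)s$ of the group ring annihilates every abelian normal subgroup $A\leq G$ of $\Gamma$.
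\end{enumerate}
\end{lem}

\begin{proof}
For $m=g^{-1}g^\sigma$ we have $m^{-1}=m^\sigma=(g^\sigma)^{-1}(g^\sigma)^\sigma\in M$. The triality identities for $m$ and $m^{-1}$ give $mm^\rho=m^{-\rho^2}=m^\rho m$. Hence the $m^s$ commute, and $m\circ m^k=m^{k+1}$. This shows (1).

For (2) note that $(x\sigma)^g=(x*g)\sigma$ and that $M$ is the orbit of $1$. Since $m^{\rho\sigma}=m^{-\rho^2}$, we get $x*m^\rho=m\circ x$. Similarly
\[x*m^{\rho^2}=m^{-\rho^2}xm^{-\rho}=(m^{-1}\circ x^{-1})^{-1}=x\circ m.\]

For (3), the subgroup $\langle M\rangle=[G,\sigma]$ is normal in $G$, hence so is $G^\flat$. The element $\sigma$ and its conjugates in $S$ act trivially on $G/G^\flat$. By (2), $G^\flat$ is transitive on $M$, and the stabilizer of $1$ in $G$ is $C_G(\sigma)$. This gives the remaining claims.

For (4), let $m\in M\cap Z$. Then $m^\rho\in Z$, so $m=1*m^\rho=1$. Thus the surjective homomorphism $M\to\M(G/Z)$ is injective. Consequently $D$ maps injectively into $\Gamma/Z$, and only the identity of $G/Z$ centralizes its image.

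For (5) we may assume after conjugation that $d=m\sigma$ and $e\in S$. Then $de=m\rho^{\pm1}$, whose cube is $1$ by (1). Now put $r=de$ and let $a\in A$. The element $d^ae=[a,d]\,r$ also has cube $1$. In additive notation this says $a(d-1)(1+r+r^2)=0$.
\end{proof}

By (3) and (4), every Moufang loop $L$ is isomorphic to $\M(G)$ for a reduced $G$. Such a $G$ acts faithfully on $D$, and $|D|=3|L|$. So $G$ is finite whenever $L$ is finite.

By (1) and (2), every element $(m^s)^{\pm1}$ with $s\in S$ acts on $\M(G)$ as a composition of left and right translations by $m^{\pm1}$. This composition depends only on $s$ and the sign. This allows us to turn loop identities into statements about $\Gamma$.

\begin{defi}
Let $\Gamma$ be any group, and let $D=D^{-1}$ be a generating set that is closed under conjugation. We say that $(\Gamma,D)$ is \emph{$n$-locally in $\V_K$} if any $n$ elements of $D$ generate a subgroup that lies in $\V_K$.
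\end{defi}

This property passes to quotients. It also passes to $(\Delta,D\cap\Delta)$, for every subgroup $\Delta$ generated by elements of $D$.

\begin{lem}\label{lem:transfer}
Let $G_0$ be a finite group with triality, $L_0=\M(G_0)$ and $K=6|G_0|$. Let $G$ be a reduced group with triality, such that $\M(G)$ satisfies all identities of $L_0$ in $n+1$ variables. Then $(\Gamma,D)$ is $n$-locally in $\V_K$.
\end{lem}

\begin{proof}
Any $n$ elements of $D$ lie in a subgroup $\Delta=\langle m_1,\dots,m_n,S\rangle$ with $m_i\in\M(G)$. Let $F$ be the free product of $S$ and the free group on $x_1,\dots,x_n$. Suppose that $w\in F$ satisfies $w(\bar a)=1$ in $G_0\rtimes S$ for all $\bar a\in L_0^n$. We claim that then $w(\bar m)=1$.

The choice $\bar a=(1,\dots,1)$ shows that $w$ is a product of elements $(x_i^s)^{\pm1}$ with $s\in S$. So for every $s\in S$ there is a loop term $t_s$ such that
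\[x*w^s(\bar b)=t_s(x,\bar b)\]
holds for all loop elements $x,\bar b$, in every group with triality. The identities $t_s(x,\bar x)=x$ hold in $L_0$, and hence in $\M(G)$. Thus all $S$-conjugates of $w(\bar m)$ centralize $\sigma^G$. This means $w(\bar m)\in C_G(D)=1$.

By the claim, $\Delta$ is a quotient of a subgroup of $(G_0\rtimes S)^{L_0^n}$. Hence $\Delta\in\V_K$.
\end{proof}

\section{Testing laws on a normal generating set}\label{sect:local}

In this section $\Gamma$ is an arbitrary group, and $D=D^{-1}$ is a generating set closed under conjugation. We write $D^k$ for the set of products of at most $k$ elements of $D$. This set is again closed under conjugation. The sets $D^k$ grow strictly until they exhaust $\Gamma$, so $|D^k|\geq\min(k+1,|\Gamma|)$.

\subsection{Prime groups and local finiteness}

We call a group \emph{prime} if no two nontrivial normal subgroups (possibly equal) centralize each other. The iterated commutator in the next proof is modelled on the chief centralizer law of~\cite{KN66}. We additionally have to keep the conjugating elements short, which we do by a pigeonhole argument like the one in Baker's finite basis theorem~\cite{Bak77}.

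\begin{prop}\label{prop:prime}
For every $K$ there is an $n_1(K)\geq2$ such that the following holds: if $\Gamma$ is prime and $(\Gamma,D)$ is $n_1(K)$-locally in $\V_K$, then $|\Gamma|\leq K$.
\end{prop}

\begin{proof}
We use induction on $K$, starting with $n_1(1)=2$. For $K\geq2$ put $\ell=n_1(K-1)$, $r=\binom{K+1}{2}$ and
\[n_1(K)=2\ell+K(K+1)+K(r+3).\]
All subgroups named $\Delta$ or $\Delta_k$ below are generated by at most $n_1(K)$ elements of $D$. So they are finite, and Lemma~\ref{lem:VK} applies to them.

Assume that $|\Gamma|>K$. Let $X$ be the union of the groups $N(\Delta)$, where $\Delta$ ranges over the subgroups generated by $\ell$ elements of $D$. By the induction hypothesis $X\neq\{1\}$. Since $\Gamma$ is prime, the normal subgroup $\langle X\rangle$ is not abelian. So there are $x,x'\in X$ with $y_0=[x,x']\neq1$.

Choose distinct elements $g_0,\dots,g_K\in D^K$, and let $q_1,\dots,q_r\in D^{2K}$ list the elements $g_i^{-1}g_j$ with $i<j$. There is a subgroup $\Delta_0$, generated by at most $2\ell+K(K+1)$ elements of $D$, that contains all $g_i$ and satisfies $y_0\in T(\Delta_0)$. For $k=1,\dots,r$ we are going to find $h_k\in D^{K-1}$ such that
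\[y_k=[y_{k-1},q_k^{h_k}]\neq1.\]
We then let $\Delta_k$ be generated by $\Delta_{k-1}$ and the factors of $h_k$, so that $y_k\in T(\Delta_k)$.

Since $\Gamma$ is prime, there is an $h\in\Gamma$ with $z=[y_{k-1},q_k^h]\neq1$. Choose $h$ of minimal length over $D$, and suppose that this length is at least $K$. Write a shortest expression as $h=h'd_1\cdots d_K$. The element $q_k^{h'}$ lies in $D^{2K}$. Let $\Delta$ be generated by its factors, by $d_1,\dots,d_K$ and by $\Delta_{k-1}$. Then $z\in T(\Delta)$, so there is a normal subgroup $C$ of $\Delta$ of index at most $K$ with $z\notin C$. Two of the $K+1$ prefixes of $d_1\cdots d_K$ are congruent modulo $C$. Deleting the letters between them shortens $h$ and does not change $z$ modulo $C$. This contradicts the minimality of $h$. Thus we can take $h_k=h$.

Finally, $\Delta_r$ has a normal subgroup $C$ of index at most $K$ with $y_r\notin C$. Two of the $g_i$ are congruent modulo $C$, so some $q_k$ lies in $C$. But then $y_k,\dots,y_r\in C$, a contradiction.
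\end{proof}

\begin{cor}\label{cor:locfin}
If $(\Gamma,D)$ is $n_1(K)$-locally in $\V_K$, then $\Gamma$ is locally finite.
\end{cor}

\begin{proof}
Otherwise finitely many elements of $D$ generate an infinite group. By Zorn's lemma, this group has an infinite quotient all of whose proper quotients are finite. So we may assume that $\Gamma$ itself is finitely generated and of this kind.

By Proposition~\ref{prop:prime}, $\Gamma$ is not prime. The intersection of two nontrivial normal subgroups that centralize each other is abelian and of finite index, and thus finitely generated. Hence $\Gamma$ has a torsion-free abelian normal subgroup $A$ of finite index. For $a\in A$ and $d\in D$, the element $[a,d]\in A$ lies in the finite group $\langle d,d^a\rangle$, so it is trivial. Therefore $A$ is central, and $\Gamma'$ is finite by Schur's theorem. The abelian group $\Gamma/\Gamma'$ is generated by finitely many elements of finite order. So $\Gamma$ is finite, a contradiction.
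\end{proof}

\subsection{Abelian minimal normal subgroups}

Proposition~\ref{prop:prime} controls the action of $\Gamma$ on its nonabelian chief factors. The abelian ones require a different argument.

\begin{prop}\label{prop:abelian}
For every $K\geq2$ there is an $n_2(K)$ such that the following holds. Let $\Gamma$ be finite, let $(\Gamma,D)$ be $n_2(K)$-locally in $\V_K$, and let $U$ be an abelian minimal normal subgroup of $\Gamma$. If all chief factors of $H=\Gamma/C_\Gamma(U)$ have order at most $K$, then $|H'|\leq K$.
\end{prop}

\begin{proof}
Put $n_2(K)=2K^2(K+1)+K^2\binom{K+1}2+2$, and let $\bar D$ be the image of $D$ in $H$. Assume that $|H'|>K$. We first find distinct elements $g_0,\dots,g_K\in\bar D^{2K^2}$ such that every $g_i^{-1}g_j$ has at most $K^2$ conjugates in $H$.

Let $N$ be a normal subgroup of $H$ that is minimal subject to $|[N,H]|>K$, and let $N/N_0$ be a chief factor. Then $|[N_0,H]|\leq K$, so every element of $N_0$ has at most $K$ conjugates. The group $[N,H]$ is generated by the elements $[x,d]=(d^x)^{-1}d\in\bar D^2$, with $x\in N$ and $d\in\bar D$. If $|[N,H]|\leq K^2$, then $[N,H]\subseteq\bar D^{2K^2}$, and any $K+1$ of its elements will do. Otherwise $[N,H]$ contains $K^2+1$ elements of $\bar D^{2K^2}$. As $|N/N_0|\leq K$, some $K+1$ of them lie in the same coset of $N_0$, and we take these.

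Consider $q=g_i^{-1}g_j$ with $i<j$. A spanning tree of the Schreier graph on the class $q^H$ yields at most $K^2$ elements of $\bar D$ that generate a subgroup transitive on $q^H$. We collect these elements for all pairs $i<j$, add the factors of all $g_i$, and lift them to $D$. They generate a subgroup $\Delta\leq\Gamma$. Let $W$ be an irreducible $\Delta$-submodule of $U$. If some $q$ centralized $W$, then so would its entire class $q^H$. This is impossible, because $U$ is a faithful irreducible $H$-module. Hence $\Delta$ induces a group of order greater than $K$ on $W$.

Since $H\neq1$, the group $U=[U,\Gamma]$ is generated by the elements $[v,d]$ with $v\in U$ and $d\in D$. So $W$ is isomorphic to a composition factor of the $\Delta$-submodule $U_0$ generated by one such element $[v,d]$. The group $U_0\Delta\leq\langle\Delta,d,d^v\rangle$ lies in $\V_K$, and has a chief factor whose centralizer has index greater than $K$. This contradicts Lemma~\ref{lem:VK}~(1).
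\end{proof}

\section{The identities of finite Moufang loops}\label{sect:main}

To show that a loop $\M(G)$ is not critical, we need a supply of proper $S$-invariant subgroups of $G$. We construct them in the next subsection, first for nonabelian and then for abelian minimal normal subgroups. This is followed by the proof of Theorem~\ref{thm:main}, which implies Theorem~\ref{thm:main1}.

\subsection{Invariant supplements}

By Liebeck's theorem~\cite{Lie87}, every finite simple Moufang loop is a simple group or a \emph{Paige loop}. The Paige loop over $\mathbb F_q$ consists of the elements of norm $1$ in the split octonion algebra over $\mathbb F_q$, modulo $\pm1$~\cite{Pai56}. Invariant $p$-subgroups of groups with triality were studied in~\cite{GZ09}. We only need the special case in part (3) below.

\begin{lem}\label{lem:semisimple}
Let $N$ be a finite group with triality that is a direct product of nonabelian simple groups.
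\begin{enumerate}
\item The loop $\M(N)$ is generated by its elements of odd order.
\item Every element of $\M(N)$ has the form $m_1\circ(m_2\circ(\cdots\circ m_k))$ with $m_i^2=1$ for all $i$.
\item The group $N$ has an $S$-invariant Sylow $2$-subgroup.
\end{enumerate}
\end{lem}

\begin{proof}
Statements (1) and (2) are preserved under direct products. So for them we may assume that $S$ permutes the simple factors of $N$ transitively, and that $M=\M(N)\neq1$. Then $N=N^\flat$. By Lemma~\ref{lem:triality}~(1), $M$ is not cyclic, as otherwise $N$ would be abelian.

We check that $M$ is simple. Let $R\neq1$ be a normal subloop. Since $N$ acts on $M$ by compositions of translations, it also acts on $M/R$. The intersection of the $S$-conjugates of the kernel of this action is an $S$-invariant normal subgroup containing $R$. So it equals $N$. As $N$ is transitive on $M$, this forces $R=M$.

A nonabelian simple group is generated by its elements of odd order. By the Feit--Thompson theorem~\cite{FT63} it is also generated by its involutions. So it remains to consider Paige loops.

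Let $z\neq\pm1$ be an octonion of norm $1$, and let $\varepsilon\in\{0,-1\}$. Since $z$ is not a scalar, the equations $\operatorname{tr}(x)=\operatorname{tr}(xz)=\varepsilon$ define an affine subspace of dimension $6$. Its direction space contains a subspace of dimension at least $4$ on which the polar form of the norm is nondegenerate. Over a finite field, it therefore contains a hyperbolic plane. On a translate of this plane the norm has the form $st+as+bt+c$ in suitable coordinates $s,t$, so it takes the value $1$. We obtain an $x$ such that $x$ and $xz$ both have norm $1$ and trace $\varepsilon$. Both are roots of $X^2-\varepsilon X+1$. Thus their cubes are $1$ if $\varepsilon=-1$, and their squares are $-1$ if $\varepsilon=0$. Now $z=x^{-1}(xz)$ proves (1) and (2).

For (3) let $\tau=\sigma^\rho$. If $m\in\M(N)$ and $m^2=1$, then $m$ commutes with $\sigma$, and so $m^\rho$ commutes with $\tau$. By (2) and Lemma~\ref{lem:triality}~(2), the group $C_N(\tau)$ is therefore transitive on $\sigma^N$. Hence $N$ is transitive on $\sigma^N\times\tau^N$. The number of Sylow $2$-subgroups of $N$ is odd, so each of $\sigma$ and $\tau$ normalizes one of them. Consequently a given Sylow $2$-subgroup $Q$ is normalized by some $d\in\sigma^N$ and some $e\in\tau^N$. If $g\in N$ conjugates $(d,e)$ to $(\sigma,\tau)$, then $Q^g$ is $S$-invariant.
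\end{proof}

\begin{prop}\label{prop:complement}
Let $G$ be a finite connected group with triality, and let $A\leq G$ be an abelian minimal normal subgroup of $\Gamma$. If $A$ has a complement in $\Gamma$, then it has a complement containing $S$.
\end{prop}

\begin{proof}
Let $H$ be a complement, let $p$ be the exponent of $A$, and put $C=C_G(A)$. If $C=G$, then $H\cap G$ is normal in $\Gamma$, and $(H\cap G)S$ is the required complement. So assume that $C\neq G$.

We write $A$ additively. It acts regularly on the set $\Omega$ of cosets of $H$ in $\Gamma$. Thus $\Omega$ is an affine space over $A$, on which $\Gamma$ acts by affine maps. All point stabilizers are complements to $A$, so it is enough to show that $S$ has a fixed point in $\Omega$.

We start with a preparation for the cases $p\in\{2,3\}$. Let $Z/C$ be the centre of $\Gamma/C$. As $G/C$ is connected and nontrivial, Lemma~\ref{lem:triality}~(4) shows that $G/Z$ is reduced and nontrivial. Let $N/Z$ be a chief factor of $\Gamma$ with $N\leq G$. Then $\M(N/Z)\neq1$, since otherwise $\sigma$ and all its conjugates would centralize $N/Z$. In particular
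\begin{equation}\label{eq:nontrivial}
N^\flat\not\leq C.
\end{equation}
Moreover $N/Z$ is not a $p$-group. Otherwise $N/C$ would be nilpotent, and its Sylow $p$-subgroup would be a nontrivial normal $p$-subgroup of $\Gamma/C$. Such a subgroup acts trivially on the irreducible module $A$, contrary to the definition of $C$.

It follows that $\M(N/C)\cong\M(N/Z)$ is generated by elements of order prime to $p$. This is clear if $N/Z$ is abelian, and otherwise holds by Lemma~\ref{lem:semisimple}~(1) and (2). We deduce:
\begin{quote}
$(\dagger)$ If $p\in\{2,3\}$, and $E\leq G$ is an $S$-invariant subgroup containing $C$ and all elements of $\M(N)$ of order prime to $p$, then $N^\flat\leq E$.
\end{quote}
Indeed, $E\cap\M(N)$ is a subloop. By taking suitable powers, elements of order prime to $p$ lift from $\M(N/C)$ to such elements of $\M(N)$. So this subloop maps onto $\M(N/C)$. As $C\leq E$, we get $\M(N)\subseteq E$.

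\medskip
\emph{Case 1: $p=2$.} The operator $1+\rho+\rho^2$ is the identity on $C_A(\rho)$, and by Lemma~\ref{lem:triality}~(5) it annihilates $[A,\sigma]$. Therefore
\begin{equation}\label{eq:two}
C_A(\rho)\cap[A,\sigma]=0.
\end{equation}
In particular $\sigma$ centralizes $C_A(\rho)$. By averaging, every subgroup of $\Gamma$ of odd order has a fixed point in $\Omega$. Let $\omega$ be a fixed point of $\rho$, and put $u=\omega^\sigma-\omega$. Then $u\in C_A(\rho)$ is fixed by $S$, and does not depend on the choice of $\omega$. We have to show that $u=0$.

Let $m\in\M(G)$ be of odd order. The group $\langle m,m^\rho\rangle\langle\rho\rangle$ has odd order and is normalized by $\sigma$. So it fixes some point $\omega'$, and also $\omega'^\sigma=\omega'+u$. Hence $m$ fixes $u$. By $(\dagger)$, applied to the stabilizer of $u$ in $G$, the group $N^\flat$ fixes $u$.

Next let $g\in C_N(\sigma)$, and write $\omega^g=\omega+a$. Then
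\[u^g=(\omega^g)^\sigma-\omega^g=u+a^\sigma-a.\]
On the other hand $g^\rho\in N^\flat g$, so $(u^g)^\rho=u^{g^\rho}=u^g$. By~\eqref{eq:two} we conclude that $u^g=u$. Thus $u$ is fixed by $C_N(\sigma)N^\flat=N$. Since $A$ is irreducible, \eqref{eq:nontrivial} implies $C_A(N)=0$. Hence $u=0$.

\medskip
\emph{Case 2: $p$ is odd.} The fixed points of $\sigma$ and of $\sigma^\rho$ in $\Omega$ form nonempty affine subspaces, with direction spaces $C_A(\sigma)$ and $C_A(\sigma^\rho)$. They intersect if $C_A(\sigma)+C_A(\sigma^\rho)=A$, and then we are done. Otherwise some nonzero functional vanishes on this sum. This is a vector $v\neq0$ in the dual module $A^*$ with
\begin{equation}\label{eq:sign}
vs=\operatorname{sgn}(s)v\quad\text{for all }s\in S.
\end{equation}
We show that no such vector exists. The alternating sums of Lemma~\ref{lem:triality}~(5) also annihilate $A^*$. In particular $6v=0$, and so $p=3$.

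Let $d\in D$, and let $\tau\in S$ be an involution with $d\notin\tau G$. In the group ring we have
\[(1-\tau)(1-d)(1-\tau)=(1-\tau)+\sum_{s\in\langle d,\tau\rangle}\operatorname{sgn}(s)s.\]
Applying this to $v$, and using $v(1-\tau)=2v$, gives
\begin{equation}\label{eq:key}
v=vd-vd\tau.
\end{equation}
For $d=m\sigma$ with $m\in\M(G)$ there are two choices of $\tau$. Comparing them shows that $vd$ is fixed by $\rho$, and hence so is $vm=vd\sigma$. It follows that $vm^\rho=vm^{\rho^2}=vm$. So $v$ is fixed by $(m^\rho m^{-1})(m^{\rho^2}m^{-1})=m^{-3}$. In particular, all elements of $\M(G)$ of order prime to $3$ fix $v$. The stabilizer of $v$ in $G$ is $S$-invariant, so $N^\flat$ fixes $v$ by $(\dagger)$.

By Clifford's theorem, $A^*$ is the direct sum of its homogeneous $N$-components, and $\Gamma$ permutes them. As $N^\flat$ is normal in $N$, its fixed space is a sum of such components. Each of these is $S$-invariant, because $S$ acts trivially on $N/N^\flat$. After projecting $v$ to one of them, we may assume that $v$ lies in a single component $W$ centralized by $N^\flat$. This preserves~\eqref{eq:sign}, and thus also~\eqref{eq:key}.

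Now~\eqref{eq:key} shows for every $d\in D$ that $W=Wd$ or $W=Wd\tau$. Since $W\tau=W$, in both cases $Wd=W$. So $W$ is $\Gamma$-invariant, which means $W=A^*$. But then $N^\flat\leq C$, contradicting~\eqref{eq:nontrivial}.
\end{proof}

\subsection{The main result}

The following is the criterion of Oates and Powell for a group not to be critical~\cite{OP64}, with operators added. Informally, its hypothesis says that a word which vanishes as soon as its arguments from one of the $N_i$ are trivial has to vanish altogether. We give a proof by means of cube groups, as they are used by Host and Kra~\cite{HK05}.

\begin{lem}\label{lem:cube}
Let $G=HN_1\cdots N_t$ be a group with triality, where $H,N_1,\dots,N_t$ are $S$-invariant subgroups and all $N_i$ are normal. Assume that
\[[N_{\pi(1)},\dots,N_{\pi(t)}]=1\]
for every permutation $\pi$ of $[t]=\{1,\dots,t\}$. Put $G_I=H\prod_{i\in I}N_i$. Then $\M(G)$ lies in the variety generated by the loops $\M(G_I)$ with $I\subsetneq[t]$.
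\end{lem}

\begin{proof}
Let $C_\emptyset=G$. For $\emptyset\neq J\subseteq[t]$ let $C_J$ be the product of the groups $[N_{j_1},\dots,N_{j_k}]$, over all orderings $j_1,\dots,j_k$ of $J$. We claim that
\begin{equation}\label{eq:filtration}
[C_J,C_{J'}]\leq C_{J\cup J'}.
\end{equation}
All $C_J$ are normal, and they decrease as $J$ grows. So we may assume that $J$ and $J'$ are nonempty and disjoint. For $|J'|=1$ the claim holds by definition. The general case follows by induction on $|J'|$, using the inclusion $[X,[Y,N_j]]\leq[X,Y,N_j][X,N_j,Y]$ for normal subgroups.

Consider the group of all functions from the subsets of $[t]$ to $G$. For $c\in G$, let $c^{[J]}$ be the function with value $c$ on the supersets of $J$, and value $1$ elsewhere. Order the subsets of $[t]$ by nondecreasing size. By~\eqref{eq:filtration} and downward induction, every final segment of the product $\prod_JC_J^{[J]}$ is a normal subgroup of the group generated by all $C_J^{[J]}$. So every element of this group has the form $f=\prod_Jc_J^{[J]}$ with $c_J\in C_J$. If $f(I)=1$ for all $I\subsetneq[t]$, then induction on $|J|$ gives $c_J=1$ for all $J\subsetneq[t]$. As $C_{[t]}=1$, this implies $f=1$.

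Let $E$ be the $S$-invariant subgroup generated by $H^{[\emptyset]}$ and all $N_i^{[\{i\}]}$. We have just seen that $E$ embeds into $\prod_{I\subsetneq[t]}G_I$. Evaluation at $[t]$ maps $E$ onto $G$. Both maps are $S$-equivariant, so the lemma follows by applying $\M$.
\end{proof}

We can now bound the number of generators of critical loops.

\begin{thm}\label{thm:main}
For every finite Moufang loop $L_0$ there are integers $n\geq3$ and $f$ such that every Moufang loop $L$ satisfying the identities of $L_0$ in $n$ variables has the following properties:
\begin{enumerate}
\item $L$ is locally finite.
\item If $L$ is finite and critical, and all its proper quotients lie in $\HSP(L_0)$, then $L$ is generated by $f$ elements.
\end{enumerate}
\end{thm}

\begin{proof}
Let $L_0=\M(G_0)$ with $G_0$ finite. Put $K=6|G_0|$ and
\[n=1+\max(n_1(K),n_2(K)).\]
Write $L=\M(G)$ with $G$ reduced. By Lemma~\ref{lem:transfer}, the results of Section~\ref{sect:local} apply to $(\Gamma,D)$. The subloop generated by $m_1,\dots,m_k\in L$ is contained in $\langle m_1,\dots,m_k,S\rangle$, so (1) follows from Corollary~\ref{cor:locfin}.

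For (2) we may assume that $L\neq1$. Note that $G$ is finite. Since $G$ is connected, every proper $S$-invariant subgroup of $G$ yields a proper subloop of $L$.

\medskip
\emph{Step 1: chief factors.} Let $U\leq G$ be a minimal normal subgroup of $\Gamma$. As $C_G(D)=1$, the element $\sigma$ does not centralize $U$. So $\M(U)\neq1$, and $\M(G/U)$ is a proper quotient of $L$. Two different such subgroups $U$ would give an embedding of $L$ into a product of two proper quotients. Since $L$ is critical, $U$ is therefore unique.

By assumption $\M(G/U)\in\HSP(L_0)$. Lemma~\ref{lem:triality}~(4) and Lemma~\ref{lem:transfer}, applied with arbitrarily many variables, show that $\Gamma/U$ modulo its centre lies in $\V_K$. No prime greater than $K$ divides $|\Gamma/U|$. Indeed, the corresponding Sylow subgroup would be central and hence a direct factor, whereas $\Gamma$ is generated by involutions. By Lemma~\ref{lem:VK}~(1), all chief factors of $\Gamma/U$ thus have order at most $K$, and centralizers of index at most $K$.

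If $U$ is nonabelian, then $\Gamma/C_\Gamma(U)$ is prime, and Proposition~\ref{prop:prime} gives $|U|\leq|\Gamma:C_\Gamma(U)|\leq K$. If $U$ is abelian of exponent $p$, then $|\Gamma:C_\Gamma(U)|\leq2K$ by Proposition~\ref{prop:abelian} and $|\Gamma:\Gamma'|=2$. In this case some element $[u,\sigma]$ of order $p$ lies in $\langle\sigma,\sigma^u\rangle\in\V_K$. So $p\leq K$ and $|U|\leq K^{2K}$.

In summary, every chief factor of $\Gamma$ has order at most $K^{2K}$ and a centralizer of index at most $2K$.

\medskip
\emph{Step 2: the socle modulo the Frattini subgroup.} Let $\Phi$ be the Frattini subgroup of $\Gamma$. It lies in $G$, because $S$ has trivial Frattini subgroup. We denote images modulo $\Phi$ by bars. The abelian minimal normal subgroups of $\bar\Gamma$ contained in $\bar G$ generate a direct product
\[\bar P=\bar P_1\times\dots\times\bar P_t\]
of some of them. The nonabelian ones generate their direct product
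\[\bar N=\bar N_1\times\dots\times\bar N_{t'}.\]
Let $P,P_i,N,N_i$ be the full preimages in $\Gamma$.

By standard properties of the Frattini subgroup~\cite[III.3, III.4]{Hup67}, $P$ is nilpotent and $\bar P$ has a complement in $\bar\Gamma$. If $P\neq1$, then its centre contains $U$, by the uniqueness of $U$. Step~1 and Lemma~\ref{lem:VK}~(2) therefore show that $P$ has class at most $\log_2K+2\leq K$. The same bound holds for $\Phi\leq P$.

\medskip
\emph{Step 3: $t\leq K$.} For each $i$ we apply Proposition~\ref{prop:complement} to the image of $\bar P$ in $\bar\Gamma/\prod_{j\neq i}\bar P_j$. Let $H\leq\Gamma$ be the intersection of the preimages of the resulting complements. Then $H$ contains $S\Phi$, satisfies $H\cap P=\Phi$, and has index at most $|\bar P|$. So $\bar H$ is a complement to $\bar P$.

Thus $G=(H\cap G)P_1\cdots P_t$, and omitting any $P_i$ gives a proper subgroup. If $t>K$, then all commutators of length $t$ in $P$ are trivial. Lemma~\ref{lem:cube} then contradicts the assumption that $L$ is critical.

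\medskip
\emph{Step 4: $t'\leq K^2+1$.} By Lemma~\ref{lem:semisimple}~(3), $\bar N$ has an $S$-invariant Sylow $2$-subgroup $\bar Q$. Let $H_1\geq S$ be the preimage of its normalizer in $\bar\Gamma$. By the Frattini argument $G=(H_1\cap G)N_1\cdots N_{t'}$. By the Feit--Thompson theorem, $\bar Q\cap\bar N_i$ is not normal in $\bar N_i$. So again omitting any $N_i$ gives a proper subgroup.

We claim that for every normal subgroup $B\leq\Phi$ of $\Gamma$, and any $K$ distinct indices $i_1,\dots,i_K$,
\begin{equation}\label{eq:descend}
[B,N_{i_1},\dots,N_{i_K}]\leq[B,\Phi].
\end{equation}
Let $V$ be the image of the left-hand side in the $\bar\Gamma$-module $B/[B,\Phi]$. The groups $\bar N_i$ are perfect and commute with each other. So their augmentation ideals are idempotent and commute, and $[V,N_{i_j}]=V$ for all $j$. If $V\neq0$, then every $\bar N_{i_j}$ acts nontrivially on an irreducible $\bar\Gamma$-quotient of $V$. The product of these groups then acts faithfully on a chief factor of $\Gamma$. As its order is at least $60^K>2K$, this contradicts Step~1. This proves~\eqref{eq:descend}.

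For $i\neq j$ we have $[N_i,N_j]\leq\Phi$. By~\eqref{eq:descend}, every $K$ further entries move a commutator one step down the lower central series of $\Phi$. So if $t'\geq K^2+2$, then Lemma~\ref{lem:cube} applies, and $L$ is not critical.

\medskip
\emph{Step 5: generators.} Let $\bar C=C_{\bar G}(\bar P\bar N)$. With the complement $\bar H$ from Step~3 we have $\bar C=\bar P\times(\bar C\cap\bar H)$, and the second factor is normal in $\bar\Gamma=\bar H\bar P$. A minimal normal subgroup of $\bar\Gamma$ inside it would be contained in $\bar P\bar N$ and centralize it. It would thus be abelian and lie in $\bar P$, which is absurd. Hence $\bar C=\bar P$, and $G/P$ embeds into the automorphism group of $\bar P\bar N$.

By Steps~1, 3 and 4, the order of $\bar P\bar N$ is bounded in terms of $K$. So $|\bar\Gamma|\leq f$ for some $f$ that depends only on $K$. Then $f$ elements of $D$ generate $\Gamma$ modulo $\Phi$, and hence generate $\Gamma$. Consequently $G$ is generated by the $S$-conjugates of some $m_1,\dots,m_f\in L$. These conjugates act on $L$ as compositions of translations by the $m_i^{\pm1}$. Since $L$ is the orbit of $1$ under $G$, it is generated by $m_1,\dots,m_f$.
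\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Let $L_0$ be a finite Moufang loop, and let $n$ and $f$ be given by Theorem~\ref{thm:main}. Let $\mathcal U$ be the variety defined by the identities of $L_0$ in $\max(n,f)$ variables. It is a finitely based variety of Moufang loops containing $L_0$. We show that $\mathcal U=\HSP(L_0)$.

By Theorem~\ref{thm:main}~(1), $\mathcal U$ is generated by its finite members. So if the two varieties differ, there is a finite loop $L\in\mathcal U\setminus\HSP(L_0)$. Choose it of minimal order. All its proper subloops and proper quotients lie in $\HSP(L_0)$, so $L$ is critical. By Theorem~\ref{thm:main}~(2), $L$ is generated by $f$ elements. As $L$ satisfies the identities of $L_0$ in $f$ variables, it lies in $\HSP(L_0)$, a contradiction.
\end{proof}

\section{Subvarieties and the membership problem}\label{sect:cons}

A locally finite, finitely based variety with only finitely many critical members is called a \emph{Cross variety}. Oates and Powell proved that every finite group generates one. Theorem~\ref{thm:main} also extends this stronger statement.

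\begin{cor}
Every finite Moufang loop $L_0$ generates a Cross variety. In particular $\HSP(L_0)$ has only finitely many subvarieties. Each of them is generated by a finite loop and is finitely based.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}~(2), all critical loops in $\HSP(L_0)$ are $f$-generated. As the variety is locally finite, there are only finitely many of them up to isomorphism. By induction on the order of its finite members, every subvariety is generated by the critical loops it contains, and thus by their direct product. Theorem~\ref{thm:main1} applies to this product.
\end{proof}

Finally, we consider the problem of deciding whether a finite loop, given by its multiplication table, lies in $\HSP(L_0)$ for a fixed $L_0$.

\begin{cor}
For every finite Moufang loop $L_0$, membership in $\HSP(L_0)$ is decidable in polynomial time.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main1} it is enough to check a fixed finite set of identities. If they have at most $k$ variables, this takes $\mathcal O(|L|^k)$ table lookups for an input loop $L$.
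\end{proof}

\end{document}
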